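\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\codim}{\operatorname{codim}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\bd}{\partial}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\fG}{\mathfrak G}
\newcommand{\p}{{\bar p}}
\newcommand{\q}{{\bar q}}
\newcommand{\rr}{{\bar r}}
\newcommand{\tX}{\widetilde X}

\begin{document}
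\title{A strictly associative intersection product for PL pseudomanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Friedman's intersection product of locally finite PL intersection chains commutes with restriction to open sets, but it is defined only on tensors in general position. We extend it to all pairs of chains. On quasi-isomorphic soft subsheaves of the intersection chain sheaves, the extension is strictly associative, adds perversities, and is part of an $E_\infty$ structure. The construction works for all perversities and over any commutative ring.

We also show that passing to subsheaves is necessary. In dimension at least two, no natural product of all chains is associative. For $\p,\q\geq 0$, the least perversity that can receive a natural product of all $\p$- and $\q$-intersection chains is $\min(\p+\q+\dim,\ \codim-1)$.
\end{abstract}

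\section{Introduction}

This paper shows that the intersection of PL chains on a pseudomanifold can be made into the multiplication of a sheaf of differential graded algebras, indexed by perversities, whose cohomology is intersection homology. No general position hypothesis remains. We first recall the partially defined products that are to be extended.

\paragraph{Partially defined products.}
Goresky and MacPherson \cite{GM1} defined the intersection of two suitably transverse PL intersection chains. For compact manifolds, McClure \cite{McC} turned such intersections into a chain map on a quasi-isomorphic subcomplex of the tensor product. Friedman did the same for compact pseudomanifolds in \cite{F09} and for locally finite chains in \cite{F18}. The last version was used by Friedman and McClure \cite{FM} to compare intersection and cup products.

Let $X$ be an oriented $n$-dimensional PL stratified pseudomanifold, not necessarily compact, with singular locus $\Sigma$. Put $M=X-\Sigma$, and let $R\neq0$ be a commutative ring. We grade chains by codimension. For open $U\subset X$ we write
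$$\cC^k(U)=C^\infty_{n-k}(U,\Sigma\cap U;R),\qquad \cI^k_\p(U)=I^\p C^\infty_{n-k}(U;R)\subset \cC^k(U),$$
and we let $\Gamma\in\cC^0(U)$ be the fundamental cycle. For $R=\Z$, the main theorem of \cite{F18} provides chain maps
\begin{align}
\cC(U)\otimes\cC(U)&\hookleftarrow\fG(U)\xrightarrow{\ \mu\ }\cC(U),\label{E1}\\
\cI_\p(U)\otimes\cI_\q(U)&\hookleftarrow G^{\p,\q}(U)\xrightarrow{\ \mu\ }\cI_{\p+\q}(U),\label{E2}
\end{align}
natural in $U$, in which the inclusions are quasi-isomorphisms. The domains are cut out by general position conditions. Thus two given chains need not have a product, and a chain usually has no square.

\paragraph{Products without general position.}
Let $\cF\subset\cC$ be a subpresheaf of complexes containing $\Gamma$. A \emph{local product} on $\cF$ is a family of chain maps $\cF(U)\otimes\cF(U)\to\cF(U)$, written $\xi\otimes\eta\mapsto\xi\cdot\eta$, that commute with restriction and satisfy $\Gamma\cdot\Gamma=\Gamma$. Compatibility with restriction forces
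\begin{equation}\label{E: support}
|\xi\cdot\eta|\subset|\xi|\cap|\eta|.
\end{equation}
For perversities $\p,\q$ and a singular stratum $Z$, set
$$(\p\boxplus\q)(Z)=\min\{\p(Z)+\q(Z)+\dim Z,\ \codim Z-1\}.$$

\begin{theorem}\label{T: main}
There are a local product $\hat\mu$ on $\cC$, with unit $\Gamma$, and subcomplexes of soft sheaves $\cJ_\p\subset\cI_\p$, defined for all perversities and increasing with $\p$, that have the following properties.
\begin{enumerate}
\item The inclusion $\cJ_\p(U)\to\cI_\p(U)$ is a quasi-isomorphism for every open $U$.
\item We have $\Gamma\in\cJ_{\bar0}(X)$ and $\cJ_\p\cdot\cJ_\q\subset\cJ_{\p+\q}$. Moreover
$$(\xi\cdot\eta)\cdot\zeta=\xi\cdot(\eta\cdot\zeta)\qquad\text{for all }\xi\in\cJ_\p(U),\ \eta\in\cJ_\q(U),\ \zeta\in\cJ_\rr(U).$$
\item This multiplication extends to an action of the Barratt--Eccles $E_\infty$ operad $\cE$ by maps of sheaves $\cE(j)\otimes\cJ_{\p_1}\otimes\dots\otimes\cJ_{\p_j}\to\cJ_{\p_1+\dots+\p_j}$.
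\item For arbitrary intersection chains, $\cI_\p\cdot\cI_\q\subset\cI_{\p\boxplus\q}$.
\item If $R=\Z$, then $\hat\mu$ agrees with $\mu$ on $\fG$. The products in (2) induce the same pairings on intersection homology as \eqref{E2}, and hence the Goresky--MacPherson pairings when $X$ is compact.
\end{enumerate}
\end{theorem}

So the domain in \eqref{E2} can be replaced by the tensor product $\cJ_\p(U)\otimes\cJ_\q(U)$, and products can be iterated freely. The theorem is the combination of Lemma \ref{L: flats} and Propositions \ref{P: extends}, \ref{P: algebra}, \ref{P: qi}, \ref{P: agree}, \ref{P: upper}, and \ref{P: homology}.

\paragraph{Limits on further improvement.}
One would like to take $\cJ_\p=\cI_\p$, to make no choices, and to have strict commutativity. Our second theorem rules out each of these. It also characterizes Friedman's domain $\fG$.

\begin{theorem}\label{T: sharp}
\ 
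\begin{enumerate}
\item Let $\p,\q\geq\bar0$, and let $\rr$ be any perversity. Chain maps $\cI_\p(U)\otimes\cI_\q(U)\to\cI_\rr(U)$ that commute with restriction and send $\Gamma\otimes\Gamma$ to $\Gamma$ over $M$ exist if and only if $\rr\geq\p\boxplus\q$.
\item If $n\geq2$, no local product on $\cC$ is associative, and none is invariant under all orientation-preserving PL homeomorphisms between open subsets of $M$.
\item Let $n\geq2$, and suppose $\cF(U)\subset\cC(U)$ is a quasi-isomorphism for every open $U\subset M$. If a local product on $\cF$ is graded commutative, then $2$ is invertible in $R$ and the product is not associative.
\item Let $R=\Z$. An element of $\cC(X)\otimes\cC(X)$ of degree $k\leq n$ lies in $\fG(X)$ if and only if all local products on $\cC$ take the same value on it.
\end{enumerate}
\end{theorem}

Part (1) holds for each individual $X$. For instance, if $\p,\q\geq\bar0$ and $\p+\q\leq\codim-2$, as in \cite{GM1}, then \eqref{E2} extends naturally to the whole tensor product exactly when every singular stratum is a point.

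\paragraph{Outline.}
Section \ref{S: chains} collects facts about PL chains and local products. In Section \ref{S: cubical} we construct the sheaves $\cJ_\p$, with an associative multiplication, from a cubical blow-up of $X$. Section \ref{S: product} constructs $\hat\mu$ and shows that it restricts to that multiplication. Theorem \ref{T: sharp} is proved in Section \ref{S: sharp}.

\paragraph{A note on earlier work.}
Blowing up filtered simplices and measuring perversity by degrees along the fibers are ideas from Brasselet--Hector--Saralegi \cite{BHS} and Chataur--Saralegi-Aranguren--Tanr\'e \cite{CST1,CST3}. The blown-up cochains of the latter authors form an associative algebra in which perversities add, and they are related to intersection chains by a cap product \cite{CST2,ST}. Chataur and Cirici \cite{CC} constructed $E_\infty$ models of the intersection complex. The point of Theorem \ref{T: main} is that the algebra is a subsheaf of the PL chains and that its multiplication extends geometric intersection.

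Our step forms are a version of Karoubi's calculus of Heaviside and Dirac functions \cite{Ka}, and their product is the cubical cup product. Friedman, Medina-Mardones, and Sinha \cite{FMS} related that cup product to intersection by running a flow for a long time. We use a similar motion for an infinitesimal time, in the spirit of the displacement rule of Fulton and Sturmfels \cite{FS}. The operators of Section \ref{S: flags} extend Flexner's cap product \cite{Fl} from simplicial chains to all PL chains. The proof of Theorem \ref{T: sharp}(3) adapts the familiar Heaviside function argument against multiplying distributions (cf.\ \cite{Sch}). For a commutative approach on lattices, which enlarges the chain complex, see \cite{ALS}.

\paragraph{A note on signs and terminology.}
Pseudomanifolds, PL chains, and perversities are as in \cite{F18}. In particular, strata of codimension one are allowed, and a perversity is any integer-valued function on the singular strata. The differential of $\cC$ is $d=\bd$, brackets denote graded commutators, and $\dim\emptyset=-\infty$. To pass from the grading of \cite{F18} to ours, we multiply $\xi\otimes\eta$ by $(-1)^{na}$ when $\xi\in\cC^a$. Then $\mu$ commutes with $d$, and $\mu(\Gamma\otimes\Gamma)=\Gamma$. The cross product becomes
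$$\epsilon(\xi\otimes\eta)=(-1)^{na}\,\xi\times\eta,\qquad\text{with}\quad\bd\epsilon=(-1)^n\epsilon d.$$

\section{PL chains}\label{S: chains}

We identify a relative chain with its representative having no simplices in the singular locus, and $|\xi|$ is the support of that representative. So a section of the sheaf $\cC$ is determined by its restriction to $M$. A chain $\xi\in\cC^k(U)$ is \emph{$\p$-allowable} if
\begin{equation}\label{E: allow}
\dim(|\xi|\cap Z)\leq\dim Z-k+\p(Z)
\end{equation}
for every singular stratum $Z$. It belongs to $\cI_\p(U)$ if both $\xi$ and $d\xi$ are allowable.

\subsection{Cutting and slicing}

Call a subset $E$ of a PL space \emph{constructible} if it is a union of open simplices of some triangulation. Write a chain $\xi$ in a triangulation compatible with $E$, and let $e_E\xi$ be the part consisting of the simplices whose interiors lie in $E$. This does not depend on the triangulation. The operators $e_E$ commute with restriction to open sets, do not enlarge supports, and satisfy $e_Ee_F=e_{E\cap F}$.

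For a PL function $f$ and $\lambda\in\R$, the \emph{slice} operator is
$$\bd_{f,\lambda}=[\bd,e_{f>\lambda}]=e_{f=\lambda}\,\bd\,e_{f>\lambda}.$$
It anticommutes with $\bd$. Given an intersection chain $\xi$, choose a triangulation compatible with $\xi$ and the strata on whose simplices $f$ is linear. Call $\lambda$ \emph{generic} if it is not the value of $f$ at a vertex. Intersecting with a generic level set lowers the dimension of each $|\xi|\cap Z$ and each $|d\xi|\cap Z$. Hence $\bd_{f,\lambda}\xi$ and $e_{f>\lambda}\xi$ are intersection chains for generic $\lambda$.

In particular the sheaves $\cI_\p^k$ are soft. Indeed, suppose $\xi$ is defined on a neighborhood of a compact set. Take $f$ equal to $1$ on that set and compactly supported in the neighborhood, and take $\lambda\in(0,1)$ generic. Then $e_{f>\lambda}\xi$ extends by zero to $X$ and agrees with $\xi$ near the compact set.

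\subsection{Local computations}

We say that a complex of sheaves $\cF$ satisfies the \emph{cone condition} for $\p$ if, for each point $x$ of each singular stratum $Z$,
\begin{enumerate}
\item $H^k(\cF_x)=0$ for $k>\p(Z)$, and
\item $H^k(\cF_x)\to\varinjlim_{U\ni x}H^k(\cF(U-Z))$ is an isomorphism for $k\leq\p(Z)$.
\end{enumerate}
These are the stalk and attaching axioms of \cite{GM2}. The next lemma is proved as in \cite[Chapter II]{Bo}. We include the argument because our perversities and coefficients are arbitrary.

\begin{lemma}\label{L: local}
\ 
\begin{enumerate}
\item For any PL stratified pseudomanifold $Y$, the map $\zeta\mapsto\R\times\zeta$ induces an isomorphism $H^*(\cI_\p(Y))\to H^*(\cI_\p(\R\times Y))$.
\item The complex $\cI_\p$ satisfies the cone condition for $\p$.
\end{enumerate}
\end{lemma}
\begin{proof}
An intersection cycle $\xi$ supported in $[\lambda,\infty)\times Y$ bounds an intersection chain supported in the same half cylinder. To see this, push $[0,\infty)\times\xi$ forward by the proper PL map $(t',t,y)\mapsto(t'+t,y)$; the dimension in each stratum grows by at most one. The same holds for $(-\infty,\lambda]\times Y$.

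A generic slice of any intersection cycle $\xi$ on $\R\times Y$ has the form $-\{\lambda\}\times\zeta$, with $\zeta$ an intersection cycle on $Y$. Then $\xi-\R\times\zeta$ has zero slice. It is therefore a sum of two cycles supported in half cylinders, and so it bounds. If $\R\times\zeta=\bd\theta$, a generic slice of $\theta$ shows that $\zeta$ bounds. This proves (1).

The distinguished neighborhoods $\R^m\times cL$ form a basis at $x\in Z$. By (1), it suffices to compare $cL$ with $cL-\{v\}\cong\R\times L$, where $v$ is the vertex. Put $p=\p(Z)$. If $k>p$, an allowable cycle of degree $k$ on $cL$ misses $v$. So it lies in a half cylinder away from $v$, and it bounds there.

Let $f$ be the radial coordinate of $cL$. For an intersection chain $\theta$ on $cL-\{v\}$ and generic $\lambda$, put
$$\hat\theta=e_{f>\lambda}\theta-v*\bd_{f,\lambda}\theta,$$
where $v*$ denotes coning. Then $\bd\hat\theta=\widehat{\bd\theta}$, and $\hat\theta$ is allowable on $cL$ if its degree is at most $p$. Now let $k\leq p$. If $\theta$ is a cycle of degree $k$, then $\theta-\hat\theta$ lies in a half cylinder and bounds in $cL-\{v\}$. So restriction is surjective on $H^k$. Suppose next that a cycle $\xi$ of degree $k$ on $cL$ restricts to $\bd\theta$. Choose $\lambda$ so small that $\xi$ is a cone in $\{f\leq2\lambda\}$. Then $\bd\hat\theta=\xi$, so restriction is injective on $H^k$.
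\end{proof}

Taking $Y$ to be a point and iterating (1) shows that $H^*(\cC(\R^n))$ is free on $\Gamma$.

\subsection{Local products}

We will often use the fact that a chain of degree $k$ supported in a polyhedron of dimension less than $n-k$ is zero.

\begin{lemma}\label{L: flats}
Every local product on $\cC$ has $\Gamma$ as a unit. If $E$ and $E'$ are transverse oriented affine subspaces in a convex PL chart of $M$, then $E\cdot E'=\pm E\cap E'$.
\end{lemma}
\begin{proof}
Near an interior point of one of its top simplices, a chain $\xi$ is either a multiple of $\Gamma$ or a boundary. By induction on the degree, $\Gamma\cdot\xi-\xi$ vanishes near such points. It is supported in $|\xi|$, so it is zero. Similarly $\xi\cdot\Gamma=\xi$.

For the second claim, induct on the total codimension. If $E\neq\pm\Gamma$, write $E=dH$, where $H$ is half of an affine subspace of one higher dimension. By locality and induction, $H\cdot E'=\pm H\cap E'$ away from $E\cap E'$. For dimension reasons the equality holds everywhere. Now apply $d$.
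\end{proof}

For $\Xi\in\cC(U)\otimes\cC(U)$, let $W(\Xi)=\Delta^{-1}(|\epsilon\Xi|)$, where $\Delta$ is the diagonal map. By definition \cite[Section 5]{F18}, an element $\Xi$ of degree $k$ lies in $\fG(U)$ if
\begin{equation}\label{E: G}
\dim(W(\Xi)\cap M)\leq n-k\quad\text{and}\quad\dim(W(d\Xi)\cap M)\leq n-k-1.
\end{equation}
When $R=\Z$, the map $\epsilon$ is injective. Indeed, its source is torsion free, and in a fixed triangulation it is the external product of integer-valued functions on simplices, which preserves linear independence. It follows that $\Xi$ restricts to zero on a neighborhood of each point outside $W(\Xi)$.

\begin{proposition}\label{P: extends}
If $R=\Z$, every local product on $\cC$ agrees with $\mu$ on $\fG$.
\end{proposition}
\begin{proof}
The difference $\nu:\fG\to\cC$ is a natural chain map. We show by induction on $k$ that $\nu(\Xi)=0$ for all $U$ and all $\Xi\in\fG^k(U)$. By \eqref{E: G}, it suffices to check this near a point of $U\cap M$ outside $W(d\Xi)$. Such a point has a neighborhood $V\cong\R^n$ on which $\Xi$ is a cycle. The inclusion in \eqref{E1} is a quasi-isomorphism, so by the K\"unneth theorem $H^*(\fG(V))$ is generated by $\Gamma\otimes\Gamma$. Thus $\Xi|_V$ is a multiple of $\Gamma\otimes\Gamma$ if $k=0$, and it is a boundary in $\fG(V)$ if $k>0$. In either case $\nu(\Xi|_V)=0$.
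\end{proof}

\section{Cubical intersection chains}\label{S: cubical}

\subsection{The cubical blow-up}\label{S: blowup}

Fix a triangulation $K$ of $X$ in which each skeleton $X^i$ is a full subcomplex. Let $K_0$ be its set of vertices. The \emph{level} $\ell(v)$ of a vertex is the least $i$ with $v\in X^i$. Send the barycenter of each simplex to the indicator function of its vertex set, and extend linearly over the barycentric subdivision. This identifies $X$, as a PL space, with
$$\{x\in[0,1]^{K_0}:\ \{v:x_v>0\}\text{ spans a simplex of }K,\ \max\nolimits_vx_v=1\}.$$
Put $\rho_i(x)=\max\{x_v:\ell(v)\geq i\}$. These are PL functions with $1=\rho_0\geq\dots\geq\rho_n$. By fullness, $X^{i-1}=\{\rho_i=0\}$.

Let $S=K_0\sqcup\{0,\dots,n-1\}$, with $\ell(i)=i$. Fix a total order on $S$ along which $\ell$ is nondecreasing. Define coordinates indexed by $S$ by
\begin{equation}\label{E: coords}
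y_v=x_v/\rho_{\ell(v)},\qquad y_i=\rho_{i+1}/\rho_i.
\end{equation}
Those of level at most $m$ are continuous on $X-X^{m-1}$, and all of them are defined on $M$. They are not PL functions, but each set $\{x\in M:y_s(x)>c\}$ is constructible in $X$.

\begin{definition}
The \emph{blow-up} $\tX$ is the set of $y\in[0,1]^S$ such that $\{v\in K_0:y_v>0\}$ spans a simplex of $K$ and $\max\{y_s:\ell(s)=i\}=1$ for each $0\leq i\leq n$. Define $\pi:\tX\to X$ by
$$\pi(y)_v=y_v\prod_{i<\ell(v)}y_i.$$
\end{definition}

The space $\tX$ is a locally finite union of faces of $[0,1]^S$. Descending induction on $i$ gives $\rho_i(\pi y)=\prod_{j<i}y_j$, so $\pi$ does take values in $X$. It is proper because $K$ is locally finite. The formula for $\rho_i$ has the following consequences.

\begin{enumerate}
\item[(B1)] The map $\pi$ identifies $\{y:y_i>0\text{ for }0\leq i<n\}$ with $M$, the inverse being \eqref{E: coords}. This set is dense in $\tX$, since a coordinate $y_i=0$ can always be increased. It is also a union of open cubes. Hence every cube of $\tX$ is a face of an $n$-cube whose interior lies in $M$.
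\item[(B2)] For $m<n$, we have $\pi(y)\in X^m-X^{m-1}$ exactly when $y_m=0$ and $y_i>0$ for $i<m$. In that case the fiber through $y$ is obtained by fixing the coordinates of level at most $m$. These coordinates identify $X^m-X^{m-1}$ with a union of open cubes, necessarily of dimension at most $m$.
\item[(B3)] Let $m\leq n$, let $D\subset S$ be a finite set of indices of level at most $m$, and let $c_s\in(0,1)$ for $s\in D$. Looking in each open cube, we see that the equations $y_s=c_s$, $s\in D$, define a subset of $X^m-X^{m-1}$ of dimension at most $m-|D|$.
\item[(B4)] A point $x\in X^m-X^{m-1}$ has a basis of neighborhoods $U_\gamma(x)$, for small $\gamma>0$, defined by
$$|y_s-y_s(x)|<\gamma\quad\text{for all $s$ with }\ell(s)\leq m.$$
The same inequalities define $\pi^{-1}U_\gamma(x)$ in $\tX$. Finitely many of them suffice, because they force $y_v>0$ whenever $x_v>0$.
\end{enumerate}

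For a singular stratum $Z$ of dimension $m$, let
$$\bd_Z\tX=\{y\in\tX:\ y_m=0\text{ and }y_v=1\text{ for some vertex }v\in Z\}.$$
These sets form a locally finite family of closed subcomplexes, and $\pi^{-1}(Z)\subset\bd_Z\tX$. All vertices of level $m$ in one simplex lie in the same stratum. So the subcomplexes belonging to distinct strata of equal dimension are disjoint.

\subsection{Step forms}

Let $\Omega^0$ be the sheaf on $[0,1]$ of $R$-valued step functions with locally finitely many jumps, all in $(0,1)$. Values at the jumps are disregarded. Let $\Omega^1$ be the sheaf of locally finite combinations of symbols $\delta_c$, $c\in(0,1)$. The rules
$$df=\sum_c\big(f(c+)-f(c-)\big)\delta_c,\qquad f\delta_c=f(c-)\delta_c,\qquad\delta_cf=f(c+)\delta_c$$
make $\Omega=\Omega^0\oplus\Omega^1$ a sheaf of associative differential graded algebras. Its stalks at $0$ and $1$ are $R$. Its stalk $N$ at an interior point has a basis $\chi^-,\chi^+,\delta$, where $\chi^-$ and $\chi^+$ are the indicator functions of the left and right sides. Thus $N$ is the normalized cochain algebra of a $1$-simplex, and the unit $R\to N$ is a chain homotopy equivalence. Note that
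\begin{equation}\label{E: zero}
\alpha\beta=0\quad\text{for }\alpha\in\{\chi^+,\delta\},\ \beta\in\{\chi^-,\delta\}.
\end{equation}

The sheaf of \emph{step forms} on $\tX$ is the graded tensor product of algebras
$$\cA=\bigotimes_{s\in S}y_s^{-1}\Omega.$$
Locally all but finitely many factors are the constant sheaf $R$. Call $s$ \emph{free} at $y$ if $0<y_s<1$. The stalk $\cA_y$ is a tensor product of copies of $N$, one for each free index. It has a basis of \emph{monomials} $\bigotimes\alpha_s$ with $\alpha_s\in\{\chi^-,\chi^+,\delta\}$. The \emph{$\delta$-set} of a monomial is $\{s:\alpha_s=\delta\}$.

An \emph{elementary form} is a global section $\alpha_1(y_{s_1})\cdots\alpha_j(y_{s_j})$, with $s_1<\dots<s_j$ and $\alpha_i\in\Omega([0,1])$.

\begin{lemma}\label{L: finite}
A section $\omega$ of $\cA$ defined near a compact set agrees near that set with a finite sum of elementary forms.
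\end{lemma}
\begin{proof}
Finite sums of elementary forms constitute a ring. Cover the compact set by finitely many small coordinate boxes such that $\omega$ agrees with such a sum $\omega_i$ near the closure of the $i$th box. The indicator functions $\kappa_i$ of the boxes are elementary. Near the compact set, $\omega=\sum_i\kappa_i\prod_{j<i}(1-\kappa_j)\,\omega_i$.
\end{proof}

\begin{definition}\label{D: forms}
A monomial at $y$ is \emph{$\p$-allowable} if, for every singular stratum $Z$ with $y\in\bd_Z\tX$, its $\delta$-set has at most $\p(Z)$ elements of level greater than $\dim Z$. A germ is allowable if it is a combination of allowable monomials. Let $\cA_\p\subset\cA$ consist of the forms $\omega$ such that all germs of $\omega$ and $d\omega$ are allowable.
\end{definition}

At points near $y$, a monomial at $y$ becomes a possibly empty sum of monomials with the same $\delta$-set. The sets $\bd_Z\tX$ are closed and locally finite, so allowability is an open condition. Hence the stalk of $\cA_\p$ consists of the allowable germs with allowable differential.

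We use two facts from Berger and Fresse \cite{BF}. First, the normalized cochains of a simplicial set form an $\cE$-algebra, naturally in the simplicial set, whose underlying associative product is the cup product. Second, $\cE$ has a coassociative and counital diagonal. This makes an ordered tensor product of $\cE$-algebras into an $\cE$-algebra, with the usual underlying product and with $R$ as the unit object.

\begin{proposition}\label{P: algebra}
The product of $\cA$ extends to an action of $\cE$ by maps of sheaves, and this action takes $\cE(j)\otimes\cA_{\p_1}\otimes\dots\otimes\cA_{\p_j}$ into $\cA_{\p_1+\dots+\p_j}$. In particular $1\in\cA_{\bar0}$ and $\cA_\p\cA_\q\subset\cA_{\p+\q}$.
\end{proposition}
\begin{proof}
Each stalk of $\cA$ is an $\cE$-algebra by the facts just quoted. Passing from $y$ to a nearby point acts on each tensor factor by the identity, by the unit $R\to N$, or by evaluation at a vertex followed by the unit. These maps are induced by simplicial maps, so they respect the action. The stalkwise operations are therefore maps of sheaves.

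Operations in $\cE$ have nonpositive cohomological degree. Applied to monomials, an operation thus gives a combination of monomials whose $\delta$-sets lie in the union of the $\delta$-sets of the inputs. So it takes $\p_i$-allowable inputs to a $\sum\p_i$-allowable output. The differential of the output is a sum of operations applied to the inputs and their differentials, and so it is allowable too.
\end{proof}

\subsection{Step forms as chains}

For $s\in S$, let $\Omega([0,1])$ operate linearly on chains by the rules
$$1^{(s)}=\mathrm{id},\qquad(1_{(c,1]})^{(s)}=e_{y_s>c},\qquad\delta_c^{(s)}=[\bd,e_{y_s>c}].$$
Then $(d\alpha)^{(s)}=[\bd,\alpha^{(s)}]$. To an elementary form we assign the PL chain
\begin{equation}\label{E: iota}
\iota\big(\alpha_1(y_{s_1})\cdots\alpha_j(y_{s_j})\big)=\alpha_1^{(s_1)}\cdots\alpha_j^{(s_j)}\,\Gamma\in\cC(X).
\end{equation}

\begin{lemma}\label{L: iota}
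Formula \eqref{E: iota} defines an injective map of complexes of sheaves $\iota:\pi_*\cA\to\cC$. It satisfies $|\iota\omega|\subset\pi(\operatorname{supp}\omega)$ and takes $\pi_*\cA_\p$ into $\cI_\p$.
\end{lemma}
\begin{proof}
The germ of \eqref{E: iota} at a point of $M$ depends multilinearly on the germs of the $\alpha_i$, and it is unchanged by inserting factors $1$. Since $d\Gamma=0$, we obtain a chain map $\cA|_M\to\cC|_M$. Now let $\omega\in\cA(\pi^{-1}U)$. Lemma \ref{L: finite}, applied to the fibers of $\pi$, shows that $\omega$ is a finite sum of elementary forms over a neighborhood of each point of $U$. So the chain $\iota\omega$ on $U\cap M$ extends, uniquely, to an element of $\cC(U)$. Its support lies in the closed set $\pi(\operatorname{supp}\omega)$.

Inside an open $n$-cube, the chain of a monomial is the box on which the monomial is supported, with multiplicity $\pm1$. Indeed, each operator either cuts a box by a coordinate hyperplane or replaces it by the face created by such a cut. Distinct monomials of the same degree at $y$ give boxes with disjoint interiors. By (B1), $y$ lies in the closure of an open $n$-cube, and all of these boxes meet that cube arbitrarily near $y$. Hence $\iota$ is injective.

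Finally, let $\omega$ be allowable of degree $k$, and let $x\in Z$ with $\dim Z=m$. Near $\pi^{-1}(x)$, the support of $\omega$ is covered by the supports of finitely many allowable monomials at points of this fiber. The $\delta$-set of each has at least $k-\p(Z)$ elements of level at most $m$. By (B3), the set $|\iota\omega|\cap Z$ has dimension at most $m-k+\p(Z)$ near $x$. This is \eqref{E: allow}.
\end{proof}

\begin{definition}
The sheaf of \emph{cubical intersection chains} is $\cJ_\p=\iota(\pi_*\cA_\p)\subset\cI_\p$.
\end{definition}

\subsection{The quasi-isomorphism}

In this subsection we identify $\cJ_\p$ with $\pi_*\cA_\p$.

\begin{lemma}\label{L: soft}
Given a compact subset of an open set $U\subset X$, there is a $\kappa\in\cJ^0_{\bar0}(X)$ that is supported in $U$ and equals $1$ near the compact set. Consequently the sheaves $\cJ^k_\p$ are soft.
\end{lemma}
\begin{proof}
Let $x\in X^m-X^{m-1}$ and let $\gamma$ be small. By (B4), the indicator function of $\pi^{-1}U_\gamma(x)$ is an elementary form in coordinates of level at most $m$. Its support misses $\bd_Z\tX$ when $\dim Z<m$. So this function and its differential are $\bar0$-allowable. Cover the compact set by finitely many such neighborhoods with closures in $U$, let $\kappa_i$ be the corresponding functions, and put $\kappa=1-\prod(1-\kappa_i)$. Multiplication by $\kappa$ preserves $\cJ_\p$ by Proposition \ref{P: algebra}, and softness follows.
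\end{proof}

\begin{lemma}\label{L: cone}
The complex $\cJ_\p$ satisfies the cone condition for $\p$.
\end{lemma}
\begin{proof}
Let $x\in Z$ and $m=\dim Z$. Let $\p'$ agree with $\p$ except that $\p'(Z)=n$, so that $\p'$ imposes no condition at $Z$.

Since $\pi$ is proper, $(\cJ_\p)_x$ is the complex of sections of $\cA_\p$ over $\pi^{-1}(x)$. Along this fiber, the factors of $\cA$ of level at most $m$ form a constant sheaf, whose value $N_x$ is a tensor power of $N$. Consider the sections over the fiber of the product of the remaining factors. Let $B$ consist of those that, together with their differentials, satisfy the conditions of Definition \ref{D: forms} for all strata of dimension greater than $m$.

The fiber lies in $\bd_Z\tX$ and meets no other $\bd_{Z'}\tX$ with $\dim Z'\leq m$. Expand a section as $\sum\alpha_i\otimes\beta_i$, where $\alpha_i$ runs over the monomial basis of $N_x$. The section is allowable exactly when every $\beta_i$ is. In that case, its differential is allowable exactly when every $d\beta_i$ is. The condition at $Z$ simply bounds the degree of $\beta_i$. Therefore
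$$(\cJ_\p)_x=N_x\otimes\tau_{\leq\p(Z)}B,\qquad(\cJ_{\p'})_x=N_x\otimes B,$$
where $\tau_{\leq}$ is the usual cohomological truncation. Since $N_x$ is chain homotopy equivalent to $R$, the group $H^k((\cJ_\p)_x)$ vanishes for $k>\p(Z)$ and maps isomorphically to $H^k((\cJ_{\p'})_x)$ for $k\leq\p(Z)$.

It remains to show that $\cJ_{\p'}(U)\to\cJ_{\p'}(U-Z)=\cJ_\p(U-Z)$ is a quasi-isomorphism for $U=U_\gamma(x)$ with $\gamma$ small. Where $y_m<1$, the conditions defining $\tX$ do not involve $y_m$. So for some space $Y$ we have
$$\pi^{-1}U=[0,\gamma)\times Y,\qquad\pi^{-1}(U-Z)=(0,\gamma)\times Y,$$
with $y_m$ as the first coordinate. Let $I$ be either interval, and fix $c\in(0,\gamma)$. Define $h$ on $\Omega(I)$ to be zero on functions and to send a $1$-form to its primitive that vanishes just to the right of $c$. Then
$$dh+hd=1-\mathrm{ev},$$
where $\mathrm{ev}$ kills $1$-forms and sends $f$ to the constant $f(c+)$.

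Apply $h$ and $\mathrm{ev}$ in the variable $y_m$ along each line $I\times\{y\}$. This makes sense because the other factors of $\cA$ are constant and of finite rank along the line. Lemma \ref{L: finite}, applied to compact segments containing $c$, shows that we obtain operators on $\cA(I\times Y)$. On $I\times Y$, the conditions of $\p'$-allowability concern only coordinates of level greater than $m$. So both operators preserve allowability, and by the homotopy formula they preserve $\cA_{\p'}(I\times Y)$. This complex thus deformation retracts onto its subcomplex of forms constant in $y_m$. That subcomplex is the same for the two intervals.
\end{proof}

\begin{proposition}\label{P: qi}
The inclusion $\cJ_\p(U)\to\cI_\p(U)$ is a quasi-isomorphism for all open $U$.
\end{proposition}
\begin{proof}
Both complexes are bounded and soft. So if the inclusion is a quasi-isomorphism on the stalks at all points of an open set, it is one on sections over that set. At a point of $M$, the stalk cohomologies are free on $1$ and on $\Gamma=\iota(1)$. Suppose the claim holds for the stalks over $X-X^m$, and let $x$ lie in an $m$-dimensional stratum $Z$. For small $U\ni x$ we have $U-Z\subset X-X^m$, so the claim holds for sections over $U-Z$. By Lemmas \ref{L: local} and \ref{L: cone}, it holds for the stalk at $x$. Descending induction on $m$ completes the proof.
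\end{proof}

\section{The intersection product on all chains}\label{S: product}

As in \cite{McC,F18}, the product will be the cross product followed by an umkehr map for the diagonal. Our umkehr map is a cap product with a Thom cocycle, applied after an infinitesimal displacement of the second factor. Throughout this section, chains in $X\times X$ and $\R\times X\times X$ are taken modulo the complements of $M\times M$ and $\R\times M\times M$.

\subsection{Cap products with flags}\label{S: flags}

Triangulate $X\times X$ so that $\Delta(X)$ and the complement of $M\times M$ are subcomplexes. Let $P$ be the set of open simplices contained in $M\times M$, ordered by the face relation. Let $P_0\subset P$ consist of those not in $\Delta(X)$. For a $k$-cochain $u$ on the order complex $|P|$, define
$$u^\sharp=\sum_{\sigma_0<\dots<\sigma_k}u(\sigma_0,\dots,\sigma_k)\ e_{\sigma_0}\,\bd\,e_{\sigma_1}\,\bd\cdots\bd\,e_{\sigma_k}.$$
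The sum is locally finite. It acts on all PL chains on open subsets of $X\times X$ and commutes with restriction. Replacing each $\sigma$ by $\R\times\sigma$, we let it act in the same way on open subsets of $\R\times X\times X$.

\begin{lemma}\label{L: sharp}
We have $[\bd,u^\sharp]=(du)^\sharp$, where $du$ is the alternating sum coboundary.
\end{lemma}
\begin{proof}
The map $u\mapsto u^\sharp$ takes cup products to composites, and both $d$ and $[\bd,-]$ are derivations. So it suffices to check the cochains dual to a single vertex or edge of $|P|$. Put $\bd_{\sigma\tau}=e_\sigma\bd e_\tau$, which vanishes unless $\sigma\leq\tau$. Since $\sum e_\sigma=\mathrm{id}$, we have
$$[\bd,e_\sigma]=\sum_{\upsilon<\sigma}\bd_{\upsilon\sigma}-\sum_{\upsilon>\sigma}\bd_{\sigma\upsilon}.$$
For $\sigma<\tau$, the identity $\bd^2=0$ gives $\sum_{\sigma\leq\upsilon\leq\tau}\bd_{\sigma\upsilon}\bd_{\upsilon\tau}=0$. Hence
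$$[\bd,\bd_{\sigma\tau}]=\sum_{\upsilon<\sigma}\bd_{\upsilon\sigma}\bd_{\sigma\tau}-\sum_{\sigma<\upsilon<\tau}\bd_{\sigma\upsilon}\bd_{\upsilon\tau}+\sum_{\upsilon>\tau}\bd_{\sigma\tau}\bd_{\tau\upsilon}.$$
These are the required formulas.
\end{proof}

\begin{lemma}\label{L: Thom}
There is an $n$-cocycle $u$ on $(|P|,|P_0|)$ with $u^\sharp(\Gamma\times\Gamma)=\Delta_*\Gamma$.
\end{lemma}
\begin{proof}
Since $M\times M$ is a PL manifold, the dual cells $D(\sigma)$, $\sigma\in P$, form a regular cell structure on $|P|$ in which $|P_0|$ is a subcomplex. For a $k$-cochain $u$, the chain $u^\sharp(\Gamma\times\Gamma)$ is simplicial. Its coefficient on a $(2n-k)$-simplex $\sigma$ is the sum of the values of $u$ on the full flags starting at $\sigma$, each weighted by the product of its incidence numbers. This is the value of $u$ on the oriented cell $D(\sigma)$.

Thus $u\mapsto u^\sharp(\Gamma\times\Gamma)$ is the restriction from simplicial to cellular cochains of $(|P|,|P_0|)$, where the latter are identified with the locally finite simplicial chains of $(\Delta(X),\Delta(\Sigma))$. This restriction is a surjective quasi-isomorphism, so it is surjective on cocycles.
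\end{proof}

Fix such a $u$. It vanishes on all flags with $\sigma_0\not\subset\Delta(X)$, so $u^\sharp\zeta$ is supported on the diagonal for every chain $\zeta$.

\subsection{The umkehr map}

For $t\in\R$ and $a\in[0,1]$, put
$$g_t(a)=\max\{a-|t|,\ a/2,\ 2a-1\}.$$
This is PL in $(t,a)$. Each $g_t$ is an increasing homeomorphism of $[0,1]$, and $g_0$ is the identity. So $\phi_t(x)_v=g_t(x_v)$ defines a PL isotopy of $X$ that preserves each open simplex of $K$. Let $\Theta$ be the orientation-preserving PL homeomorphism $(t,x,x')\mapsto(t,x,\phi_tx')$ of $\R\times X\times X$.

\begin{lemma}\label{L: move}
If $s$ is free at $x\in M$, then $y_s(\phi_tx')<y_s(x')$ for all $(t,x')$ near $(0,x)$ with $t>0$.
\end{lemma}
\begin{proof}
Write $y_s(x')=a/b$ as in \eqref{E: coords}. Near $x$ we have $0<a<b\leq1$, with $a$ bounded away from $0$ and $1$. Since $g_t$ commutes with maxima, $y_s(\phi_tx')=g_t(a)/g_t(b)$. For small $t>0$ we have $g_t(a)=a-t$ and $g_t(b)\geq b-t$. So $y_s(\phi_tx')\leq(a-t)/(b-t)<a/b$.
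\end{proof}

\begin{definition}
For a chain $\zeta$ on $U\times U$, let
$$\Delta_!\zeta=(-1)^{n+1}\,\bd_{t,0}\,u^\sharp\,\Theta_*(\R\times\zeta),$$
where $\bd_{t,0}$ is the slice at $t=0$. This chain is supported in $\{0\}\times\Delta(U)$, and we regard it as an element of $\cC(U)$. The \emph{intersection product} is $\hat\mu=\Delta_!\circ\epsilon$.
\end{definition}

Every step in the definition commutes with restriction. Taking the product with $\R$ and slicing both anticommute with $\bd$, so Lemma \ref{L: sharp} gives $\bd\Delta_!=(-1)^n\Delta_!\bd$. Hence $\hat\mu$ is a chain map. Moreover $\Theta_*$ fixes $\R\times\Gamma\times\Gamma$, and
$$u^\sharp(\R\times\zeta)=(-1)^n\,\R\times u^\sharp\zeta,\qquad\bd_{t,0}(\R\times\zeta)=-\{0\}\times\zeta.$$
So $\hat\mu(\Gamma\otimes\Gamma)=\Gamma$ by Lemma \ref{L: Thom}, and $\hat\mu$ is a local product on $\cC$.

The slice depends only on the part of a chain in $\{t>0\}$. This gives a refinement of \eqref{E: support}: if $x\in|\xi\cdot\eta|$, then
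\begin{equation}\label{E: limit}
(0,x)\text{ lies in the closure of }\{(t,x'):\ t>0,\ x'\in|\eta|,\ \phi_tx'\in|\xi|\}.
\end{equation}

\subsection{Associativity and perversities}

\begin{proposition}\label{P: agree}
For all sections $\alpha,\beta$ of $\pi_*\cA$ we have $\iota\alpha\cdot\iota\beta=\iota(\alpha\beta)$.
\end{proposition}
\begin{proof}
It suffices to work over $M$. There $\nu(\alpha\otimes\beta)=\iota\alpha\cdot\iota\beta-\iota(\alpha\beta)$ is a chain map of sheaves $\cA\otimes\cA\to\cC$. We show that $\nu=0$ by induction on the degree $k$. Let $\alpha$ and $\beta$ be monomials at $x\in M$ of total degree $k$, and put $c_s=y_s(x)$.

Suppose first that $\alpha_s\in\{\chi^+,\delta\}$ and $\beta_s\in\{\chi^-,\delta\}$ for some $s$. Then $\alpha\beta=0$ by \eqref{E: zero}. Near $x$ we have $y_s\geq c_s$ on $|\iota\alpha|$ and $y_s\leq c_s$ on $|\iota\beta|$. By Lemma \ref{L: move} and \eqref{E: limit}, the product $\iota\alpha\cdot\iota\beta$ also vanishes near $x$.

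Otherwise the $\delta$-sets of $\alpha$ and $\beta$ are disjoint, and their union $D$ has $k$ elements. Near $x$, the chain $\nu(\alpha\otimes\beta)$ is supported in $\{y_s=c_s\text{ for }s\in D\}$. By (B3), the part of this set on which $y_s=c_s$ for some further index $s$ free at $x$ has dimension less than $n-k$. So it is enough to prove vanishing at the remaining points. At such a point, each factor $\chi^\pm$ of $\alpha$ or $\beta$ has germ $0$ or $1$. Thus the germ of $\alpha\otimes\beta$ is either zero or has only factors $1$ and $\delta$. In the latter case, if $k=0$ we use $\Gamma\cdot\Gamma=\Gamma$. If $k>0$ the germ is a boundary, as one sees by replacing one $\delta$ with $\chi^+$, and the inductive hypothesis applies.
\end{proof}

Together with Proposition \ref{P: algebra}, this proves parts (2) and (3) of Theorem \ref{T: main}. If associativity is not required, chains need to be cubical only near $\Sigma$.

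\begin{corollary}
Let $\cK_\p\subset\cI_\p$ be the sheaf of chains whose germs at points of $\Sigma$ lie in $\cJ_\p$. Then $\cK_\p|_M=\cC|_M$ and $\cK_\p\cdot\cK_\q\subset\cK_{\p+\q}$. The inclusion $\cK_\p(U)\to\cI_\p(U)$ is a quasi-isomorphism for every open $U$.
\end{corollary}
\begin{proof}
The statement about products can be checked on stalks. Multiplication by the chains $\kappa$ of Lemma \ref{L: soft} shows that $\cK_\p$ is soft. Each of its stalks is a stalk of $\cJ_\p$ or of $\cI_\p$, so the last claim follows from Proposition \ref{P: qi}.
\end{proof}

\begin{proposition}\label{P: upper}
Every local product on $\cC$ takes $\cI_\p\otimes\cI_\q$ into $\cI_{\p\boxplus\q}$.
\end{proposition}
\begin{proof}
By the Leibniz rule, it suffices to show that $\xi\cdot\eta$ is $(\p\boxplus\q)$-allowable when $\xi\in\cC^a(U)$ is $\p$-allowable and $\eta\in\cC^b(U)$ is $\q$-allowable. Suppose $|\xi\cdot\eta|$ meets a singular stratum $Z$ of dimension $m$. Then so does $|\eta|$, and hence $b\leq m+\q(Z)$. Therefore
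$$\dim(|\xi\cdot\eta|\cap Z)\leq m-a+\p(Z)\leq m-(a+b)+\big(\p(Z)+\q(Z)+m\big).$$
No top simplex of $\xi\cdot\eta$ lies in $\Sigma$. So this dimension is also at most $n-(a+b)-1$, which equals $m-(a+b)+(\codim Z-1)$.
\end{proof}

\subsection{The product on intersection homology}

Let $R=\Z$ and $\rr=\p+\q$. All our complexes are then torsion free, so $\cJ_\p\otimes\cJ_\q\to\cI_\p\otimes\cI_\q$ is a quasi-isomorphism, both for the sheaves and for the tensor products of their sections. Proposition \ref{P: extends} does not by itself identify the homology pairings, because $\hat\mu$ need not take a homology in $\cI_\p(X)\otimes\cI_\q(X)$ into $\cI_\rr(X)$.

If $\Xi\in\cI_\p(X)\otimes\cI_\q(X)$ has degree $k$, then $|\epsilon\Xi|\cap(Z\times Z)$ has dimension at most $2\dim Z-k+\rr(Z)$. The stratified general position condition defining $G^{\p,\q}$ in \cite[Section 6.2]{F18} requires that intersecting with $\Delta(Z)$ lower the dimension by at least $\dim Z$. So elements of $G^{\p,\q}(X)$ satisfy
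\begin{equation}\label{E: W}
\dim(W(\Xi)\cap Z)\leq\dim Z-k+\rr(Z)\quad\text{for all singular strata }Z.
\end{equation}
The following proposition therefore completes the proof of Theorem \ref{T: main}.

\begin{proposition}\label{P: homology}
Let $\Xi\in\cI_\p(X)\otimes\cI_\q(X)$ be a cycle of degree $k$ satisfying \eqref{E: W}. Let $\Xi'\in\cJ_\p(X)\otimes\cJ_\q(X)$ be a cycle homologous to it. Then $\hat\mu(\Xi)$ and $\hat\mu(\Xi')$ are homologous cycles of $\cI_\rr(X)$.
\end{proposition}
\begin{proof}
Put $W=W(\Xi)$. As a section of the sheaf $\cI_\p\otimes\cI_\q$, the cycle $\Xi$ is supported in $W$. Hence so is $\hat\mu(\Xi)$, which is $\rr$-allowable by \eqref{E: W}. The maps
$$\cI_\p\otimes\cI_\q\xleftarrow{\ \simeq\ }\cJ_\p\otimes\cJ_\q\xrightarrow{\ \hat\mu\ }\cI_\rr$$
define a morphism $\Phi$ in the derived category. Consider the class $\Phi[\Xi]-[\hat\mu(\Xi)]$ in the hypercohomology group with supports $\mathbb H^k_W(X;\cI_\rr)$. Its image in $H^k(\cI_\rr(X))$ is $[\hat\mu(\Xi')]-[\hat\mu(\Xi)]$. It vanishes over $M$, where $\Phi$ is represented by $\hat\mu$ itself. So it comes from $\mathbb H^k_{W\cap\Sigma}(X;\cI_\rr)$, and we show that this group is zero.

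Filtering by skeleta, it suffices to show that $\mathbb H^k_{W\cap Z}(Z;i^!\cI_\rr)=0$ for each singular stratum $i:Z\to X$. By Lemma \ref{L: local}(1), the cohomology sheaves of $i^!\cI_\rr$ are locally constant. By the cone condition, they vanish in degrees below $\rr(Z)+2$. The polyhedron $W\cap Z$ has codimension at least $k-\rr(Z)$ in the manifold $Z$. By Poincar\'e duality, the cohomology of a local system with supports in $W\cap Z$ vanishes below that degree. The hypercohomology spectral sequence now gives vanishing in all degrees below $k+2$.
\end{proof}

\section{Obstructions to stronger products}\label{S: sharp}

We prove the four parts of Theorem \ref{T: sharp} in order.

\subsection{The least target perversity}

\begin{proof}[Proof of Theorem \ref{T: sharp}(1)]
Sufficiency follows from Proposition \ref{P: upper}. Conversely, suppose such chain maps exist. Over $M$ they form a local product on all chains, so Lemma \ref{L: flats} applies there. Fix a singular stratum $Z$ of dimension $m$, and choose integers $a,b$ with
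$$0\leq a\leq m+\p(Z),\qquad0\leq b\leq m+\q(Z),\qquad a+b=\min\{2m+\p(Z)+\q(Z),\ n-1\}.$$
Take an $n$-simplex of $K$ with a vertex $z\in Z$. In its interior, choose an $(n-1)$-simplex $F$ whose affine span misses $z$. Let $w$ be an interior point of $F$. Since $a+b\leq n-1$, there are transverse affine subspaces through $w$ of codimensions $a$ and $b$ in the span of $F$.

We define a cycle $\xi\in\cI^a_\p(X-F)$. If $a=0$, let $\xi=\Gamma$, which is allowable because $\p\geq\bar0$. If $a>0$, take a small $(n-a)$-simplex in $F$ with a facet that agrees near $w$ with the first subspace. Let $\xi$ be the cone from $z$ on the boundary of this simplex. Its support meets $\Sigma$ only in $z$, so it is allowable because $0\leq m-a+\p(Z)$. Define $\eta\in\cI^b_\q(X-F)$ in the same way from the second subspace.

Along the open segment from $z$ to $w$, the chains $\xi$ and $\eta$ are transverse affine subspaces. By Lemma \ref{L: flats}, the segment lies in $|\xi\cdot\eta|$, and hence so does $z$. Allowability of $\xi\cdot\eta$ now gives $0\leq m-(a+b)+\rr(Z)$. This says that $\rr(Z)\geq(\p\boxplus\q)(Z)$.
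\end{proof}

Some hypothesis on $\p$ and $\q$ is needed for this lower bound, because a sufficiently negative perversity keeps all allowable chains away from $Z$.

\subsection{Associativity, invariance, and commutativity}

\begin{proof}[Proof of Theorem \ref{T: sharp}(2)]
We work in a chart $\R^n\subset M$. Let $E=\{x_1=0\}$ and $E'=\{x_2=0\}$, and let $\theta$ be the part of $\Gamma$ in $\{|x_1|\geq|x_2|\}$. The chains $E\cdot\theta$ and $(\Gamma-\theta)\cdot E'$ have degree one and are supported in $E\cap E'$, so both vanish. By Lemma \ref{L: flats},
$$(E\cdot\theta)\cdot E'=0,\qquad E\cdot(\theta\cdot E')=E\cdot E'\neq0.$$

Next suppose the product is invariant. For an $n$-dimensional simplicial cone $Q$ with apex $0$, write $(e_Q\Gamma)\cdot[0]=\lambda(Q)[0]$ with $\lambda(Q)\in R$. Since $n\geq2$, the orientation-preserving linear maps act transitively on such cones, so $\lambda$ is constant. A simplicial cone can be subdivided into two, so $\lambda=2\lambda$ and $\lambda=0$. Summing over the orthants gives $\Gamma\cdot[0]=0$, which contradicts Lemma \ref{L: flats}.
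\end{proof}

\begin{proof}[Proof of Theorem \ref{T: sharp}(3)]
Choose an open set $U\cong S^1\times\R^{n-1}$ in $M$ and a cycle $\xi\in\cF^1(U)$ homologous to $\{\mathrm{pt}\}\times\R^{n-1}$. This class is nonzero modulo every maximal ideal of $R$. So the coefficients of $\xi$ generate the unit ideal, and then so do their squares and their cubes.

Let $a$ be one of these coefficients. On a small ball $V$ about an interior point of the corresponding simplex, we have $\xi=a\,dH$ with $H$ a half ball. By hypothesis, $\xi|_V=df$ for some $f\in\cF^0(V)$. After subtracting a multiple of $\Gamma$, we may assume that $f=aH$. Locality gives $f\cdot f=af$. The Leibniz rule and commutativity then give
$$2\,f\cdot df=a\,df=a^2\,dH.$$
Thus $a^2\in2R$ for every coefficient $a$, and so $2$ is invertible.

Suppose the product is also associative. Multiplying the first equality on the left by $f$ gives $2a\,f\cdot df=a\,f\cdot df$. Hence $a\,f\cdot df=0$, and so $a^3\,dH=0$. Then $a^3=0$ for every coefficient $a$, which is impossible since $R\neq0$.
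\end{proof}

\begin{remark}
If $2$ is invertible, averaging $\hat\mu$ with its graded opposite gives a graded commutative local product that still takes $\cJ_\p\otimes\cJ_\q$ into $\cJ_{\p+\q}$. So the restriction on $R$ in Theorem \ref{T: sharp}(3) is exact.
\end{remark}

\subsection{A characterization of general position}

\begin{proof}[Proof of Theorem \ref{T: sharp}(4)]
All local products agree on $\fG(X)$ by Proposition \ref{P: extends}. For the converse, we begin with a construction.

Suppose $\Xi$ has degree $j\leq n+1$ and $\dim(W(\Xi)\cap M)>n-j$. Then $j\geq1$. Triangulate $X\times X$, compatibly with $\epsilon\Xi$, the diagonal, and the singular locus, so that some closed $(n-j+1)$-simplex $\tau_0$ lies in $|\epsilon\Xi|\cap\Delta(M)$. Extend it to a full flag $\tau_0<\dots<\tau_{n-1}$ ending in a top simplex of $\epsilon\Xi$. Using the interiors of these simplices, put
$$h=e_{\tau_0}\,\bd\,e_{\tau_1}\cdots\bd\,e_{\tau_{n-1}}\circ\epsilon$$
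in degree $j$, and put $h=0$ in all other degrees. The values of $h$ lie on the diagonal, so $h$ is a natural map $\cC(U)\otimes\cC(U)\to\cC(U)$ of degree $-1$. The chain $h(\Xi)$ is a nonzero multiple of $\tau_0$. Since $j\geq1$, the map $\hat\mu+dh+hd$ is again a local product.

Now let $\Xi\notin\fG(X)$ have degree $k\leq n$. If the first condition in \eqref{E: G} fails, apply the construction to $\Xi$. The two local products then differ on $\Xi$ by $dh(\Xi)$, which is nonzero because $\dim\tau_0\geq1$. If the second condition fails, apply the construction to $d\Xi$. The two products then differ on $\Xi$ by $h(d\Xi)\neq0$.
\end{proof}

\end{document}
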